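\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\cM}{\mathcal M}
\newcommand{\mv}{\mathcal M_V}
\newcommand{\mw}{\mathcal M_W}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ol}{\overline}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[Rigidity of complete Pick algebras]{Rigidity of complete Pick multiplier algebras above the middle dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

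\begin{abstract}
Let $V$ and $W$ be irreducible varieties in the unit ball of $\C^d$, and let $\mv$ and $\mw$ be the restrictions to them of the multiplier algebra of the Drury--Arveson space. We prove that if $W$ is large, then every algebra isomorphism of $\mv$ onto $\mw$ is composition with an automorphism of the ball, and so is unitarily implemented. Large means either that $W$ has codimension at most $d/12-3$, or that it has dimension at least $d/2+12$ and is cut out transversally, at one point, by Drury--Arveson functions. No boundary regularity is assumed. For these varieties, isomorphism of the algebras, multiplier biholomorphism and congruence are the same relation. The conclusion fails in dimension $d/2$.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

How much of a variety is remembered by its multiplier algebra? Following Kerr, McCarthy and Shalit \cite{KMS}, we put the problem in this form.

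(Q) For which biholomorphisms $h:W\to V$ between varieties in the ball is $f\mapsto f\circ h$ an isomorphism of $\mv$ onto $\mw$?

We shall answer (Q) for irreducible varieties of large dimension, with arbitrary singularities and arbitrary behaviour at the sphere.

Throughout, $d<\infty$. The Drury--Arveson space $H^2_d$ is the Hilbert function space on the unit ball $\B_d$ with kernel $(1-\la z,w\ra)^{-1}$, and $\cM_d$ is its multiplier algebra. A \emph{variety} is the common zero set of a family of functions in $\cM_d$, and $\mv=\cM_d|_V$. If $d=\infty$ is allowed, these are the multiplier algebras of all irreducible complete Pick kernels \cite{AM}. As in \cite{DRS15,KMS}, a variety is \emph{irreducible} if every multiplier that vanishes on a neighbourhood in $V$ of a regular point vanishes on $V$. The words \emph{analytic set}, \emph{irreducible analytic set} and \emph{component} have their classical meaning \cite{Chi}, and analytic subsets are closed. A variety that is irreducible as an analytic set is an irreducible variety.

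Davidson, Ramsey and Shalit \cite{DRS15} proved that $\mv$ and $\mw$ are isometrically isomorphic if and only if $V$ and $W$ are \emph{congruent}, that is, an automorphism of $\B_d$ carries one onto the other. They also proved that, for irreducible varieties, an algebra isomorphism is composition with a \emph{multiplier biholomorphism}: a bijection whose coordinates, and those of its inverse, are restrictions of multipliers. Whether multiplier biholomorphic irreducible varieties have isomorphic algebras is left open in the survey of Salomon and Shalit \cite[\S1.3]{SS}.

Positive answers to (Q) are known for homogeneous varieties \cite{DRS11,Har}, and for discs, planar domains and finite Riemann surfaces that are embedded smoothly up to the boundary \cite{APV,ARS,KMS}. Self-crossings on the boundary already give obstructions \cite{DHS,Mir}. Rigidity for \emph{isometric} isomorphisms of some special varieties is studied in \cite{ADS}. Each of these results depends on an algebraic structure or on a regular boundary. Ours depends on dimension.

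\begin{definition}\label{def:large}
Let $X$ be an irreducible analytic subset of $\B_d$, of codimension $c$. We call $X$ \emph{reduced} if there are $g_1,\dots,g_c\in H^2_d$ that vanish on $X$ and have linearly independent differentials at some point of $X$. We call $X$ \emph{large} if at least one of the following holds:
\begin{enumerate}
\item[(a)] $X$ is reduced and $\dim X\ge d/2+12$;
\item[(b)] $c\le d/12-3$.
\end{enumerate}
A variety is large if one of its components is.
\end{definition}

Every component of multiplicity one and codimension $c$ of the zero set of $c$ functions in $H^2_d$ is reduced. By Cartan's Theorem A, so is every component of an analytic set that extends across the sphere. Condition (b) asks nothing except a bound on the codimension; for instance, it holds for all hypersurfaces when $d\ge48$.

\begin{theorem}\label{thm:main}
Let $V$ and $W$ be irreducible varieties in $\B_d$, and suppose that $W$ is large. The following are equivalent.
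\begin{enumerate}
\item $\mv$ and $\mw$ are isomorphic as algebras.
\item $V$ and $W$ are multiplier biholomorphic.
\item $V$ and $W$ are congruent.
\item $\mv$ and $\mw$ are unitarily equivalent.
\end{enumerate}
Moreover, every isomorphism of $\mv$ onto $\mw$ is composition with an automorphism of $\B_d$, and is unitarily implemented.
\end{theorem}

So for large varieties the answer to (Q) is: exactly when $h$ extends to an automorphism of the ball. The question from \cite{SS} has a positive answer for them, and the bare algebra $\mw$ determines both the position of $W$ in the ball and the operator algebra structure of $\mw$. Example~\ref{ex:half} shows that the theorem is false for algebraic varieties of dimension $d/2$, so (a) is sharp up to the additive constant. We do not know whether reducedness can be dropped from (a).

Theorem~\ref{thm:main} follows from a statement about proper maps.

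\begin{theorem}\label{thm:maps}
Let $X$ be a large irreducible analytic subset of $\B_d$. Let $h:\B_d\to\C^d$ have coordinates in $H^2_d$, and suppose that $h$ maps $X$ properly into $\B_d$. Then $h$ agrees on $X$ with an automorphism of $\B_d$.
\end{theorem}

For $X=\B_d$ this is contained in Alexander's theorem \cite{Ale}. When $X$ is an affine ball and $h$ is sufficiently smooth, it belongs to the linearity theorems of Webster \cite{Web}, Faran \cite{Far} and Huang \cite{Hua}. The closest earlier work is that of Webster \cite{Web} and of Ebenfelt, Huang and Zaitsev \cite{EHZ}. The latter proved that a smooth CR embedding of a smooth strictly pseudoconvex hypersurface of $\C^m$ into the sphere of $\C^d$ is unique up to automorphisms when $d-m<(m-1)/2$. Some hypothesis on $h$ is necessary: Dor \cite{Dor} constructed proper maps $\B_{d-1}\to\B_d$ that are continuous up to the boundary but not $C^2$.

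Functions in $H^2_d$ need not be bounded, and the boundary of $X$ need not be a manifold. In Section~\ref{sec:slices} we deal with the first difficulty by showing that a function in $H^2_d$ is smooth up to the boundary on almost every linear slice of a fixed codimension. Section~\ref{sec:boundary} uses the maximum principle to differentiate identities on the boundary of an arbitrary analytic set. Section~\ref{sec:reduced} treats case (a), and includes a local CR rigidity theorem in the range $d\le2m-3$. Section~\ref{sec:general} treats case (b), where there is no CR manifold to work on. The theorems are proved in Section~\ref{sec:proofs}, and examples are in Section~\ref{sec:examples}.

\section{Slices and isometries}\label{sec:slices}

For $s$ not an integer, $C^s$ denotes the usual H\"older class. Almost everywhere statements about subspaces refer to the unitarily invariant probability measure on the Grassmannian.

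\begin{lemma}\label{lem:slice}
Let $s\ge0$, let $k$ be an integer with $2s+1<k<d$, and let $f\in H^2_d$. For almost every subspace $F\subset\C^d$ of codimension $k$, the restriction of $f$ to $F\cap\B_d$ extends to a $C^s$ function on $F\cap\ol{\B}_d$.
\end{lemma}

\begin{proof}
Let $\mathcal P_j\subset H^2_d$ be the space of homogeneous polynomials of degree $j$, and let $P_F$ be the orthogonal projection of $\C^d$ onto $F$. Monomials are orthogonal and the norm is unitarily invariant. Hence $p\mapsto p\circ P_F$ is an orthogonal projection on $\mathcal P_j$, of rank $\binom{j+d-k-1}{j}$. Its average over $F$ commutes with the unitary group, which acts irreducibly on $\mathcal P_j$. By Schur's lemma,
\[
\int\|p\circ P_F\|^2\,dF=\frac{\binom{j+d-k-1}{j}}{\binom{j+d-1}{j}}\,\|p\|^2\le Cj^{-k}\|p\|^2\qquad(p\in\mathcal P_j,\ j\ge1).
\]
For $p\in\mathcal P_j$ we have $p(z)=\la p,\la\cdot,z\ra^j\ra$, so $|p|\le\|p\|$ on $\ol{\B}_d$. Cauchy's estimates on balls of radius $1/j$, and interpolation between integer orders, give $\|p\|_{C^s(\ol{\B}_d)}\le Cj^s\|p\|$. If $f=\sum f_j$ is the homogeneous expansion, then
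\[
\int\sum_{j\ge1}\|f_j\circ P_F\|_{C^s(\ol{\B}_d)}\,dF\le C\sum_{j\ge1}j^{s-k/2}\|f_j\|<\infty
\]
by the Cauchy--Schwarz inequality.
\end{proof}

If $h$ is a holomorphic map of an analytic subset of the ball into $\B_d$, we write
\[
\Psi_h(z)=\log\frac{1-|h(z)|^2}{1-|z|^2}.
\]
Composing $h$ on either side with an automorphism changes this function, apart from the change of variable, by a pluriharmonic one \cite[Theorem 2.2.2]{Rud}. The next lemma is a case of Calabi's rigidity theorem \cite{Cal}.

\begin{lemma}\label{lem:calabi}
Let $X\subset\B_d$ be an irreducible analytic set and $h:X\to\B_d$ holomorphic. If $\Psi_h$ is pluriharmonic on a non-empty open set of regular points of $X$, then $h$ is the restriction of an automorphism of $\B_d$.
\end{lemma}

\begin{proof}
We may assume that the open set contains $0$ and that $h(0)=0$. Near $(0,0)$ in $X\times X$, the function
\[
\log\frac{1-\la h(z),h(w)\ra}{1-\la z,w\ra}
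\]
is holomorphic in $z$ and conjugate-holomorphic in $w$. Its mixed second derivatives vanish on the diagonal, hence identically. It is zero when $z=0$ or $w=0$, so it is zero. Therefore $\la h(z),h(w)\ra=\la z,w\ra$ near $0$. Thus $h$ agrees with a unitary map near $0$, and so on all of $X$.
\end{proof}

\section{The boundary of an analytic set}\label{sec:boundary}

We use the maximum principle in the following form. Let $A$ be an analytic subset, without isolated points, of a bounded open set. If $\varphi$ is plurisubharmonic on the open set and continuous on its closure, then $\sup_A\varphi$ is attained on $\partial A:=\ol A\setminus A$. Recall also that a set of pure dimension $m$ meets an affine subspace of codimension less than $m$ in a set without isolated points.

In this section and the next two, $Y$ is an irreducible analytic subset of $\B_N$, of dimension $m=N-c\ge1$. We write $\partial_\xi=\sum\xi_j\,\partial/\partial z_j$.

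\begin{lemma}\label{lem:measure}
Let $0\ne a\in Y$, let $\delta=1-|a|^2$, and let $F\subset a^\perp$ be a subspace of dimension $c+1$. There is a probability measure $\omega$ on
\[
K=\{\xi\in F:\ a+\xi\in\partial Y\}\subset\{|\xi|^2=\delta\}
\]
such that $\int q\,d\omega=q(0)$ for every holomorphic polynomial $q$.
\end{lemma}

\begin{proof}
The set $Y\cap(a+F)$ has no isolated points, so $|q(0)|\le\max_K|q|$. Apply the Hahn--Banach theorem; the resulting measure has norm $1$ and integral $1$, so it is positive.
\end{proof}

\begin{lemma}\label{lem:first}
Let $p\in\partial Y$, and let $\sigma_1,\dots,\sigma_r$ be complex valued $C^1$ functions on a neighbourhood of $p$ in $\ol{\B}_N$ that vanish on $\partial Y$. Then
\[
T=\{\xi\in p^\perp:\ \partial_\xi\sigma_i(p)=0\text{ for all }i\}
\]
has codimension at most $c$ in $p^\perp$.
\end{lemma}

\begin{proof}
Passing to real and imaginary parts can only shrink $T$, so assume that the $\sigma_i$ are real. Put $\ell_i(\xi)=\partial_\xi\sigma_i(p)$. If the lemma is false, there is a subspace $F\subset p^\perp$ of dimension $c+1$ with $F\cap T=0$.

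Let $a\to p$ in $Y$, and apply Lemma~\ref{lem:measure} to the orthogonal projection $F_a$ of $F$ into $a^\perp$. Uniformly for $\xi\in K$,
\[
0=\sigma_i(a+\xi)=\sigma_i(a)+\ell_i(\xi)+\ol{\ell_i(\xi)}+o(\sqrt\delta).
\]
Multiply by $\ell_i(\xi)$ and integrate. Since $\ell_i$ and $\ell_i^2$ have integral zero, we get $\int|\ell_i|^2\,d\omega=o(\delta)$. But $F_a\to F$, so $\sum|\ell_i(\xi)|^2\ge\epsilon|\xi|^2=\epsilon\delta$ on $K$, for some fixed $\epsilon>0$. This is a contradiction.
\end{proof}

We shall say that $h:\ol{\B}_N\to\C^d$ is a \emph{$C^s$ proper map on $Y$} if it is of class $C^s$ on $\ol{\B}_N$, is holomorphic in $\B_N$, and satisfies $|h|<1$ on $Y$ and $|h|=1$ on $\partial Y$. Nothing is required of $|h|$ elsewhere. The next lemma says that such a map is conformal at the boundary, except in at most $2c+1$ directions.

\begin{lemma}\label{lem:second}
Let $h$ be a $C^2$ proper map on $Y$, and suppose $N\ge2c+2$. For $z\ne0$, let $\lambda_1(z)\ge\dots\ge\lambda_{N-1}(z)$ be the eigenvalues of the Hermitian form $|h'(z)\xi|^2$ on $z^\perp$. Then
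\[
\lambda_{c+1}(p)=\lambda_{c+2}(p)=\dots=\lambda_{N-1-c}(p)\qquad(p\in\partial Y).
\]
\end{lemma}

\begin{proof}
Let $a\to p$ in $Y$, and use Lemma~\ref{lem:measure}. Taylor's formula for $|h|^2$ gives, uniformly in $F$ and in $\xi\in K$,
\[
1=|h(a+\xi)|^2=|h(a)|^2+\re q_a(\xi)+|h'(a)\xi|^2+o(\delta),
\]
where $q_a$ is a holomorphic polynomial with $q_a(0)=0$. Hence
\[
1-|h(a)|^2=\int|h'(a)\xi|^2\,d\omega+o(\delta).
\]
If $F$ is spanned by eigenvectors for the $c+1$ largest eigenvalues, the integral is at least $\lambda_{c+1}(a)\delta$. If we use the $c+1$ smallest, it is at most $\lambda_{N-1-c}(a)\delta$. The left side does not depend on $F$. So $\lambda_{c+1}(a)\le\lambda_{N-1-c}(a)+o(1)$, and the eigenvalues are continuous.
\end{proof}

\section{Reduced varieties}\label{sec:reduced}

In this section $s=17/4$. We begin with a local result. Its first step is the CR Gauss equation used in \cite{Web,EHZ}, combined with a version of Huang's lemma \cite{Hua} that counts positive and negative squares separately. Its last step is modelled on the study of degenerate tangent varieties in projective geometry \cite{GH,Zak}.

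\begin{prop}\label{prop:local}
Let $M$ be a real hypersurface of class $C^s$ in $\C^m$, and let $\Omega$ be one side of it. Let $z,h:\Omega\cup M\to\C^d$ be $C^s$ maps that are holomorphic in $\Omega$, send $\Omega$ into $\B_d$, and send $M$ into the sphere. Suppose that $z$ is an embedding and that $d\le2m-3$. Then
\[
\Psi=\log\frac{1-|h|^2}{1-|z|^2}
\]
is pluriharmonic in $\Omega$ near $M$.
\end{prop}

\begin{proof}
The statement is local, so we shrink $\Omega$ freely and keep it simply connected. Note that $m\ge3$. By Hopf's lemma, $r_1=1-|z|^2$ and $r_2=1-|h|^2$ are defining functions of $M$. So $u=r_2/r_1$ is positive and of class $C^{s-1}$ on $\Omega\cup M$, and $\Psi=\log u$. As $z$ is an immersion, $M$ is strictly pseudoconvex from the side of $\Omega$. Let $T^cM$ be its complex tangent bundle, and let $\Theta(x,y)=\sum\Psi_{j\bar k}x_j\bar y_k$ be the complex Hessian of $\Psi$.

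On $\C^{2d+2}=\C\oplus\C^d\oplus\C\oplus\C^d$ consider the Hermitian form
\[
[(a,x,b,y),(a',x',b',y')]=-a\ol{a'}+\la x,x'\ra+b\ol{b'}-\la y,y'\ra.
\]
It has signature $(d+1,d+1)$, so a semidefinite subspace has dimension at most $d+1$.

\smallskip
\emph{Step 1: $\Theta$ vanishes on $T^cM$.}
Fix a point of $M$, which we take to be $t=0$. In this step only, replace $z,h$ by their Taylor polynomials of degree $4$, which are holomorphic, and $u$ by its Taylor polynomial of degree $3$. Since $r_1(0)=0$, the identity $r_2=ur_1$ holds modulo terms of degree at least $5$ in $(t,\bar t)$. We may replace $\bar t$ by an independent variable $\bar\tau$.

Put $\varphi(t)=u(t,0)/\sqrt{u(0,0)}$, and write
\[
u(t,\bar\tau)=\varphi(t)\ol{\varphi(\tau)}\,\bigl(1+v(t,\bar\tau)\bigr).
\]
Then $v(t,0)=v(0,\bar\tau)=0$, and the quadratic part of $v$ is $\Theta(t,\tau)$. With $\gamma=(1,z,1/\varphi,h/\varphi)$,
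\begin{equation}\label{eq:formal}
[\gamma(t),\gamma(\tau)]\equiv v(t,\bar\tau)\,\bigl(1-\la z(t),z(\tau)\ra\bigr)\pmod{\text{degree }5}.
\end{equation}
The right side has no terms of degree less than $3$. So the $(m+1)$-dimensional space $T$ spanned by $\gamma(0)$ and the $\partial_j\gamma(0)$ is isotropic. Adding $T$ to a definite subspace of $T^\perp$ gives a semidefinite one. Hence the form has at most $d-m$ positive squares and at most $d-m$ negative squares on $T^\perp$.

Parametrize the smooth complex hypersurface $\{t:\la z(t),z(0)\ra=1\}$ holomorphically by $t(x)=x+O(|x|^2)$, $x\in T^c_0M$. Let $q(x)$ be the quadratic term of $\gamma(t(x))$. When $t=t(x)$, both factors on the right of \eqref{eq:formal} vanish at $\tau=0$. So there are no terms of degree $0$ or $1$ in $\bar\tau$, and therefore $q(x)\in T^\perp$. Also
\[
1-|z(t(x))|^2=-|z(t(x))-z(0)|^2=-|z'(0)x|^2+O(|x|^3).
\]
Setting $t=\tau=t(x)$ in \eqref{eq:formal} and comparing terms of bidegree $(2,2)$ yields
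\[
-[q(x),q(x)]=\Theta(x,x)\,|z'(0)x|^2 .
\]
Choose coordinates $x_1,\dots,x_{m-1}$ in which $|z'(0)x|^2=\sum|x_i|^2$ and $\Theta(x,x)=\sum\theta_i|x_i|^2$. The right side becomes
\[
\sum_i\theta_i|x_i^2|^2+\sum_{i<j}(\theta_i+\theta_j)|x_ix_j|^2 .
\]
By the law of inertia, at most $d-m\le m-3$ of these coefficients are positive, and at most $m-3$ are negative.

Suppose that $\theta_*=\max|\theta_i|>0$. Let $P$ of the $\theta_i$ equal $\theta_*$, and let $Q$ of them equal $-\theta_*$. By symmetry assume $P\ge Q$ and $\theta_1=\theta_*$. The $m-1-Q$ monomials $x_1x_j$ with $\theta_j\ne-\theta_*$ have positive coefficients. So do the $P-1$ monomials $x_i^2$ with $i\ne1$ and $\theta_i=\theta_*$. This makes at least $m-2$ positive coefficients, a contradiction.

\smallskip
\emph{Step 2: $\Theta(x,y)=0$ on $M$ for all $x\in\C^m$ and $y\in T^cM$.}
The pullback $\varpi$ of $i\partial\bar\partial\Psi$ to $M$ is a closed $C^1$ form that vanishes on $T^cM$. So $\varpi=\vartheta\wedge\psi$, where $\vartheta$ is a contact form and $\psi$ is $C^1$. From $d\varpi=0$ we get $d\vartheta\wedge\psi=0$ on $T^cM$. There $d\vartheta$ is non-degenerate, and the real dimension is at least $4$. Hence $\psi=0$ on $T^cM$, and $\varpi=0$.

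This says that $\im\Theta(x,y)=0$ for $x,y\in TM$. If $y\in T^cM$ we can replace $y$ by $iy$, so $\Theta(x,y)=0$. Finally, $TM$ spans $\C^m$ over $\C$.

\smallskip
\emph{Step 3: there is a holomorphic $f$ on $\Omega$, of class $C^3$ up to $M$, such that $\Psi-2\re f=O(r_1^2)$.}
By Step 2, the restrictions of $\partial\Psi/\partial t_j$ to $M$ are CR functions, of class $C^{s-2}$. By Lewy's extension theorem \cite[Ch.~14]{Bog} they extend continuously to holomorphic functions $\alpha_j$ on $\Omega$. By the Schauder estimates for harmonic functions \cite[Ch.~6]{GT}, the $\alpha_j$ are $C^{s-2}$ up to $M$.

Let $\alpha=\sum\alpha_j\,dt_j$. At points of $M$ we have $2\re\alpha=d\Psi$, so $\re d\alpha$ vanishes on $TM$. As in Step 2, the complex bilinear form $d\alpha$ satisfies $d\alpha(x,y)=0$ whenever $y\in T^cM$. An alternating form whose kernel contains a hyperplane is zero. Thus the holomorphic form $d\alpha$ vanishes on $M$, and hence in $\Omega$.

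Write $\alpha=df$. The differential of $\Psi-2\re f$ vanishes at every point of $M$, and we choose the constant in $f$ so that the function does too.

\smallskip
\emph{Step 4: $\Psi=2\re f$.}
Now let $\gamma=(1,z,e^{-f},e^{-f}h)$. Then
\begin{equation}\label{eq:gauge}
[\gamma,\gamma]=r_1\bigl(e^{\Psi-2\re f}-1\bigr)=O(r_1^3).
\end{equation}
For $a\in\C^{m+1}$ put $\gamma_a=a_0\gamma+\sum a_j\partial_j\gamma$, and let $T(t)=\{\gamma_a(t):a\in\C^{m+1}\}$. This space has dimension $m+1$, because $z$ is an immersion. The derivatives of \eqref{eq:gauge} of order at most $2$ vanish on $M$, so
\[
[\gamma_a,\gamma_b]=0\quad\text{on }M\qquad(a,b\in\C^{m+1}).
\]
Let $t\in M$ and $x\in T^c_tM$. Differentiating gives $[\partial_x\gamma_a,\gamma_b]=0$ at $t$. Moreover, the real $C^2$ function $[\gamma_a,\gamma_a]$ vanishes on $M$, so its complex Hessian on $T^c_tM$ is a multiple of that of $r_1$. That is,
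\[
[\partial_x\gamma_a,\partial_x\gamma_a]=\kappa\,|z'(t)x|^2,
\]
where the real number $\kappa$ depends only on $t$ and $a$.

Let $\Phi(t,a)=\gamma_a(t)$. We have shown that, for $t\in M$, the differential of $\Phi$ maps the $2m$-dimensional space $T^c_tM\oplus\C^{m+1}$ onto a semidefinite subspace. Since $2m>d+1$, the differential is not injective. The maximal minors of the Jacobian of $\Phi$ therefore vanish on $M\times\C^{m+1}$, and hence on $\Omega\times\C^{m+1}$. It follows that no fibre of $\Phi$ has an isolated point.

Fix a point $0\in M$ and a small ball $B$ around it. The pluriharmonic function $\chi=\re\la z,z(0)\ra$ equals $1$ at $0$, and is at most some $\epsilon<1$ on $\partial B\cap\ol\Omega$. Take $t_0\in\Omega\cap B$ with $\chi(t_0)>\epsilon$, and put $v_0=\gamma(t_0)$. The analytic set
\[
A=\{t\in\Omega\cap B:\ v_0\in T(t)\}
\]
contains $t_0$. It is the injective image of a fibre of $\Phi$, so it has no isolated points. By the maximum principle applied to $\chi$, its closure contains a point $t_1\in M$. Then $v_0$ lies in the isotropic space $T(t_1)$, and so $[\gamma(t_0),\gamma(t_0)]=0$. By \eqref{eq:gauge}, $\Psi(t_0)=2\re f(t_0)$.
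\end{proof}

\begin{prop}\label{prop:reduced}
Let $h:\ol{\B}_N\to\C^d$ be a $C^s$ proper map on $Y$, where $N\le d\le2m-3$. Suppose that $g:\ol{\B}_N\to\C^c$ is of class $C^s$, is holomorphic in $\B_N$, vanishes on $Y$, and has rank $c$ at some point of $Y$. Then $\Psi_h$ is pluriharmonic on a non-empty open set of regular points of $Y$.
\end{prop}

\begin{proof}
By the maximum principle, some $c\times c$ minor of $g'$ is non-zero at a point $p\in\partial Y$. Near $p$, Cramer's rule gives a frame $v_1,\dots,v_m$ for $\ker g'$ that is holomorphic in $\B_N$ and $C^1$ up to the boundary.

Suppose that all the functions $\sigma_i(z)=\la z,v_i(z)\ra$ vanished on $\partial Y$ near $p$. Then $v_i(p)\in p^\perp$ and $\partial_\xi\sigma_i(p)=\la\xi,v_i(p)\ra$. Lemma~\ref{lem:first} would give $m\le c$, whereas $c=N-m\le m-3$. So, after moving $p$, we may assume that $\ker g'(p)\not\subset p^\perp$.

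Extend $g$ to a $C^s$ map near $p$. Its zero set is a $C^s$ graph $t\mapsto z(t)$ over $\ker g'(p)\cong\C^m$, and it meets the sphere transversally. In a suitable neighbourhood, $\Omega=\{t:|z(t)|<1\}$ is connected, it is one side of a $C^s$ hypersurface $M$, and $z$ is holomorphic on it. Near $p$, the set $Y$ is a non-empty $m$-dimensional analytic subset of $z(\Omega)$, so it equals $z(\Omega)$. Now regard $\C^N$ as a subspace of $\C^d$, and apply Proposition~\ref{prop:local} to $z$ and $h\circ z$.
\end{proof}

\section{Arbitrary varieties}\label{sec:general}

We now make no assumption on $Y$ other than a bound on its codimension.

\begin{prop}\label{prop:general}
Suppose that $N=d-6$ and $d\ge12c+36$. Let $h:\ol{\B}_N\to\C^d$ be a $C^2$ proper map on $Y$. Then $\Psi_h$ is pluriharmonic on a non-empty open set of regular points of $Y$.
\end{prop}

The hypotheses of the proposition are in force for the rest of this section. We shall turn Lemma~\ref{lem:second} into a holomorphic condition on $h''$, which passes to the interior. That condition gives a foliation of an open piece of $Y$ by large leaves, on which $\Psi_h$ is constant. A dimension count finishes the proof.

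The fibres of $h|_Y$ are compact analytic sets, so they are finite. Thus $h|_Y$ is an immersion on a dense open set $Y_0$ of regular points. Put
\[
b=N-1-2c=d-(2c+7).
\]

\begin{lemma}\label{lem:hessian}
For each $z\in Y_0$ there is a subspace $B\subset(\C^d)^*$ of dimension $b$ such that, for every $\eta\in B$, the symmetric bilinear form $\eta\circ h''(z)$ on $\C^N$ has rank at most $3c+4$.
\end{lemma}

\begin{proof}
Say that $z\in\ol{\B}_N$ is \emph{good} if either $\rank h'(z)\le2c+1$, or such a subspace $B$ exists. The Grassmannian is a projective variety, so goodness is the vanishing of finitely many polynomials in the entries of $h'(z)$ and $h''(z)$. Suppose that a dense subset of $\partial Y$ is good. Then all of $Y$ is good, by continuity and the maximum principle. On $Y_0$ we have $\rank h'\ge m>2c+1$, so the lemma follows.

The multiplicity of the eigenvalue $\lambda_{c+1}$ in Lemma~\ref{lem:second} is an upper semicontinuous integer valued function on $\partial Y$. So it is locally constant on a dense open subset. Let $p$ be in this subset, and let $E\subset p^\perp$ be the eigenspace. By Lemma~\ref{lem:second}, $\dim E\ge b$. If $\lambda_{c+1}(p)=0$, then $\rank h'(p)\le2c+1$ and $p$ is good. Assume that $\lambda_{c+1}(p)>0$.

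Let $Q(z)$ be the orthogonal projection onto $z^\perp$, and let $G=Q\,h'^*h'\,Q$. Let $\Pi(z)$ be the spectral projection of $G(z)$ for a small disc around $\lambda_{c+1}(p)$, and let $\mu=\operatorname{tr}(G\Pi)/\dim E$. These are $C^1$ functions near $p$. By the choice of $p$, the matrix $(G-\mu)\Pi$ vanishes on $\partial Y$ near $p$. By Lemma~\ref{lem:first}, there is a subspace $T\subset p^\perp$, of codimension at most $c+1$ in $\C^N$, such that
\[
\partial_\xi\bigl((G-\mu)\Pi\bigr)(p)=0\qquad(\xi\in T).
\]
Multiply on the left by $\Pi(p)$, and use $\Pi(G-\mu)=0$ at $p$. This gives
\[
\la(\partial_\xi G)y,y'\ra=(\partial_\xi\mu)\la y,y'\ra\qquad(\xi\in T,\ y,y'\in E).
\]
At $p$ we have $(\partial_\xi Q)x=-\la x,p\ra\xi$ and $\partial_\xi(h'^*)=0$. So the last identity reads
\[
\la h''(\xi,y),h'y'\ra=(\partial_\xi\mu)\la y,y'\ra+\la h'y,h'p\ra\la\xi,y'\ra .
\]
For fixed $y'$, the right side is a bilinear form of rank at most $2$ in $(\xi,y)\in T\times E$. Hence, for $\eta=\la\,\cdot\,,h'(p)y'\ra$,
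\[
\rank\bigl(\eta\circ h''(p)\bigr)\le2+\codim T+\codim E\le3c+4 .
\]
Since $h'(p)$ is injective on $E$, these functionals $\eta$ form a space of dimension at least $b$. So $p$ is good.
\end{proof}

The next proof adapts the classical argument that contact loci of tangent hyperplanes are linear; see \cite{GH,Zak}.

\begin{lemma}\label{lem:leaves}
Some non-empty open subset of $Y_0$ has a holomorphic foliation, with leaves of dimension
\[
\ell\ge d-6c-17,
\]
such that the graph of $h$ over each leaf lies in an affine subspace of $\C^N\times\C^d$ of dimension $\ell+3c+7$.
\end{lemma}

\begin{proof}
The pairs $(z,B)$ as in Lemma~\ref{lem:hessian} form an analytic set that projects onto $Y_0$. It is a countable union of complex manifolds, and by Sard's theorem the projection is a submersion at some point of one of them. So over some open set $U\subset Y_0$ the spaces $B$ can be chosen to form a holomorphic subbundle $\mathcal B\subset U\times(\C^d)^*$. Its codimension is $2c+7$.

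Define
\[
\Phi:\mathcal B\to(\C^N\times\C^d)^*,\qquad\Phi(z,\eta)=(-\eta\circ h'(z),\ \eta).
\]
Then
\begin{equation}\label{eq:dphi}
d\Phi(\dot z,\dot\eta)=\bigl(-\dot\eta\circ h'(z)-\eta\circ h''(z)(\dot z,\cdot),\ \dot\eta\bigr).
\end{equation}
The kernel consists of the vectors $(\dot z,0)$ tangent to $\mathcal B$ for which $\eta\circ h''(z)(\dot z,\cdot)=0$. Its dimension is at least
\[
m-(3c+4)-(2c+7)=d-6c-17 .
\]
Work near a point where $\Phi$ has maximal rank, and let $\ell$ be the dimension of the kernel there. By the rank theorem, $\Phi$ is locally a submersion onto a manifold $Z$ of dimension $m+b-\ell$. Its fibres are connected, and have the form $L\times\{\eta\}$ with $L\subset U$ a submanifold of dimension $\ell$.

Fix a fibre, and let $\zeta\in Z$ be its image. At \emph{every} point $(z,\eta)$ of the fibre, the range of $d\Phi$ is the same space $T_\zeta Z$. If $v\in T_zL$, then $\eta\circ h''(z)(v,\cdot)=0$. By \eqref{eq:dphi} and the symmetry of $h''$, every element of $T_\zeta Z$ annihilates $(v,h'(z)v)$. So these functionals are constant on the graph of $h$ over $L$. That graph therefore lies in an affine space of dimension
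\[
N+d-(m+b-\ell)=\ell+3c+7 .
\]

Finally, choose a small submanifold $\Delta\subset\mathcal B$ of dimension $m-\ell$, through a point of the fibre, that projects isomorphically onto a transversal to $L$ in $U$. The union of the fibres that meet $\Delta$ is an $m$-dimensional manifold. Near that point it projects biholomorphically onto an open subset of $U$, and the fibres project to the required foliation.
\end{proof}

Since $d\ge12c+36$, we have
\begin{equation}\label{eq:ell}
2\ell\ge d+2\qquad\text{and}\qquad\ell>3c+7 .
\end{equation}

\begin{lemma}\label{lem:constant}
$\Psi_h$ is constant on each leaf.
\end{lemma}

\begin{proof}
The graph $\Gamma$ of $h|_Y$ is an analytic subset of the ball $\{|z|^2+|w|^2<2\}$ in $\C^N\times\C^d$, and $|z|=|w|=1$ on $\partial\Gamma$. Let $L$ be a leaf, and let $A$ be the affine space given by Lemma~\ref{lem:leaves}. Let $\hat L$ be a component of $\Gamma\cap A$ that contains the graph over $L$. By \eqref{eq:ell}, $\dim\hat L>\frac12\dim A$.

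Let $\kappa$ be a median of the eigenvalues of the form $|w|^2$, relative to $|z|^2+|w|^2$, on the vector space parallel to $A$. Put
\[
\varphi=(|w|^2-1)-\kappa\,(|z|^2+|w|^2-2).
\]
Through each point of $\hat L$ there is an affine subspace of $A$, of codimension at most $\frac12\dim A$, on which $\varphi$ is plurisubharmonic. Its intersection with $\hat L$ has no isolated points, and $\varphi=0$ on the boundary of this intersection. So $\varphi\le0$ on $\hat L$. The same argument applies to $-\varphi$. Therefore $(1-\kappa)(1-|h|^2)=\kappa(1-|z|^2)$ on $L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
Work in a coordinate polydisc of $Y_0$ in which the leaves are parallel to a coordinate subspace. The non-vanishing function
\[
u(z,w)=\frac{1-\la h(z),h(w)\ra}{1-\la z,w\ra}
\]
is holomorphic in $z$ and conjugate-holomorphic in $w$. By Lemma~\ref{lem:constant}, its derivatives along the leaves, in either variable, vanish on the diagonal. Hence they vanish identically. So $u(z,w)$ depends only on the leaves through $z$ and $w$.

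Take two leaves $L_1,L_2$, and let $u_{ij}$ be the value of $u$ on $L_i\times L_j$. We claim that $|u_{12}|^2=u_{11}u_{22}$.

If $|u_{12}|^2<u_{11}u_{22}$, there is a basis $v_1,v_2$ of $\C^2$ with $\la v_i,v_j\ra=u_{ij}$. For $z\in L_i$ and $w\in L_j$ we then have
\[
1+\la v_i\otimes z,v_j\otimes w\ra=\la v_i,v_j\ra+\la h(z),h(w)\ra .
\]
So the two families $(1,v_i\otimes z)$ and $(v_i,h(z))$, where $z\in L_i$ and $i=1,2$, have the same Gram matrix. The first spans a space of dimension at least $2\ell+1$, and the second a space of dimension at most $d+2$. This contradicts \eqref{eq:ell}.

If $|u_{12}|^2>u_{11}u_{22}$, repeat the argument with the numbers $1/u_{ij}$, interchanging $z$ and $h(z)$. This is legitimate because $h$ is an immersion on $Y_0$ and $N\le d$.

The claim shows that $u(z,z)=|u(z,w_0)|^2/u(w_0,w_0)$ for any fixed $w_0$. Hence $\Psi_h(z)=\log u(z,z)$ is pluriharmonic.
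\end{proof}

\section{Isomorphisms come from automorphisms}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:maps}]
Let $X$ have dimension $n=d-c$. In case (a) of Definition~\ref{def:large}, put $(s,k)=(17/4,10)$, and let $X_0$ be the set of points of $X$ where $g=(g_1,\dots,g_c)$ has rank $c$. In case (b), put $(s,k)=(2,6)$, and let $X_0$ be the set of all regular points. In both cases $X_0$ is a non-empty open set of regular points, and $k>2s+1$. By Lemma~\ref{lem:calabi}, it suffices to show that $\partial\bar\partial\Psi_h$ vanishes on $T_aX$ for every $a\in X_0$.

The space $H^2_d$ is invariant under composition with automorphisms of the ball, so we may assume that $a=0$. For almost every subspace $F$ of codimension $k$, we have $F+T_0X=\C^d$. For almost every $F$, Lemma~\ref{lem:slice} also shows that $h$, and $g$ in case (a), are $C^s$ on $F\cap\ol{\B}_d$.

Fix such an $F$, and identify it with $\C^N$, where $N=d-k$. Let $Y$ be the component of $X\cap F$ through $0$. It is regular at $0$, has dimension $m=n-k$, and has codimension $c$ in $F$. The map $h$ is a $C^s$ proper map on $Y$. In case (a), $g|_F$ has rank $c$ at $0$ and $2m-3=2n-23\ge d$, so Proposition~\ref{prop:reduced} applies. In case (b), Proposition~\ref{prop:general} applies.

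Thus $\Psi_h$ is pluriharmonic on a non-empty open subset of the regular part of $Y$. The regular part is connected and $\Psi_h$ is real analytic there. So $\partial\bar\partial\Psi_h$ vanishes on $T_0Y=T_0X\cap F$. As $F$ varies over a set of full measure, these subspaces have dense union in $T_0X$. Hence $\partial\bar\partial\Psi_h$ vanishes on $T_0X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use two results of Davidson, Ramsey and Shalit.
\begin{itemize}
\item If $V$ and $W$ are irreducible, every isomorphism of $\mv$ onto $\mw$ is composition with a multiplier biholomorphism of $W$ onto $V$ (\cite[Theorem 5.6]{DRS15}; see also \cite[Section 2]{KMS}).
\item Composition with an automorphism of $\B_d$ that maps $W$ onto $V$ is a unitarily implemented isomorphism of $\mv$ onto $\mw$ \cite[Proposition 4.1]{DRS15}.
\end{itemize}
These give $(1)\Rightarrow(2)$ and $(3)\Rightarrow(4)$, and $(4)\Rightarrow(1)$ is trivial. It remains to show that every multiplier biholomorphism $h:W\to V$ is the restriction of an automorphism.

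Extend the coordinates of $h$ to functions in $\cM_d\subset H^2_d$. Being a homeomorphism between closed subsets of $\B_d$, the map $h$ sends $W$ properly into $\B_d$. Let $X$ be a large component of $W$. By Theorem~\ref{thm:maps}, $h$ agrees on $X$ with an automorphism $\phi$. The coordinates of $h-\phi$ are multipliers, and they vanish on a neighbourhood in $W$ of a regular point. Since $W$ is irreducible, $h=\phi$ on $W$.
\end{proof}

Taking $V=W$, we see that all algebra automorphisms of $\mw$ come from the subgroup of $\operatorname{Aut}(\B_d)$ that preserves $W$.

\section{Examples and questions}\label{sec:examples}

\begin{example}\label{ex:half}
Let $d=2n$, and consider D'Angelo's map \cite{DAn}
\[
h:\B_n\to\B_{2n},\qquad h(z)=\Bigl(z_1,\dots,z_{n-1},\tfrac1{\sqrt2}z_n,\tfrac1{\sqrt2}z_nz_1,\dots,\tfrac1{\sqrt2}z_n^2\Bigr).
\]
It satisfies
\[
1-\la h(z),h(w)\ra=(1-\la z,w\ra)\bigl(1+\tfrac12z_n\bar w_n\bigr).
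\]
So $V=h(\B_n)$ is the intersection of the ball with the graph of a polynomial map, and is irreducible and reduced.

Let $k$ be the kernel of $H^2_n$, and let $k_h(z,w)=(1-\la h(z),h(w)\ra)^{-1}$. The function $z_n$ is a contractive multiplier for $k$, and $z_n/\sqrt2$ is a contractive multiplier for $k_h$. In the order of positive kernels, therefore,
\[
k_h=\sum_{j\ge0}\bigl(-\tfrac12\bigr)^jz_n^j\bar w_n^j\,k\le2k,
\qquad
k=k_h+\tfrac12z_n\bar w_n\,k_h\le2k_h .
\]
The two kernels define the same space of functions, so $\mv$ is isomorphic to $\cM_n=\mw$, where $W=\B_n\times\{0\}$. But $V$ is not affine, and automorphisms of the ball preserve affine sets \cite[Proposition 2.4.2]{Rud}. Thus $V$ and $W$ are not congruent.
\end{example}

\begin{example}
Irreducibility is needed as well. Let $V$ and $W$ each be a union of two distinct hyperplanes through the origin, with different angles in the two cases. There is an invertible linear map that carries $W$ onto $V$ and is isometric on each hyperplane. So $\mv$ and $\mw$ are isomorphic \cite{DRS11,Har}, although the varieties are not congruent. As Theorem~\ref{thm:maps} predicts, each component separately is moved by an automorphism.
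\end{example}

Two ranges are left open by our arguments.

\begin{question}
Does Theorem~\ref{thm:main} hold for every irreducible variety of dimension at least $d/2+12$, reduced or not?
\end{question}

\begin{question}
What is the least constant that can replace $12$ in Definition~\ref{def:large}(a)? In particular, for which $d$ does Theorem~\ref{thm:main} hold for all irreducible hypersurfaces?
\end{question}

\end{document}
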